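\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\id}{\operatorname{inj.dim}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newenvironment{pf}{\noindent{\bf Proof.}\quad}{\hfill$\blacksquare$\par\vskip10pt}

\begin{document}
\title[Singularity categories via one factorization]{Singularity categories of Gorenstein algebras\\ via one factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhang that the singularity category of a Gorenstein algebra is the stable category of ${}^\perp T\cap T^\perp$, for every generalized tilting module $T$. Fullness and density come from the same octahedron, and the Frobenius property of ${}^\perp T\cap T^\perp$ is then a consequence. No approximations or torsion pairs are constructed. We also shorten the proof of their description of the image of Happel's functor.
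\end{abstract}

\maketitle

\centerline{\bf Introduction}
\vskip10pt

We fix a finite-dimensional algebra $A$ over a field $k$ and work with finite-dimensional left modules. Their bounded derived category is $D^b(A)$, and $D=\Hom_k(-,k)$. For a module $T$, we write $\add T$ for the category of direct summands of finite direct sums of copies of $T$, and put
$$
{}^\perp T=\{M\mid \Ext^i_A(M,T)=0,\ \forall\, i>0\},\qquad
T^\perp=\{M\mid \Ext^i_A(T,M)=0,\ \forall\, i>0\}.
$$

When $A$ is Gorenstein, Buchweitz [Buc] and Happel [Hap2] identified the singularity category $\mathcal D_P(A)=D^b(A)/K^b(A\mbox{-proj})$ with the stable category of ${}^\perp A$; see also Keller--Vossieck [KV] and Rickard [Ric]. The main theorem of Chen and Zhang ([CZ], Theorem 2.5) replaces the regular module by any generalized tilting module $T$. It asserts that the natural functor
$$
\underline{{}^\perp T\cap T^\perp}\longrightarrow D^b(A)/K^b(\add T)=\mathcal D_P(A)=\mathcal D_I(A)
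$$
is a triangle-equivalence. Here $\mathcal D_I(A)=D^b(A)/K^b(A\mbox{-inj})$, and the stable category is taken modulo $\add T$.

\vskip10pt

The main task is to find, for a given object of the quotient, a representative which is orthogonal to $T$ on both sides. In [CZ] this is done with the approximation theorem of Auslander--Buchweitz [AB], the existence of $\add T$-resolutions in $T^\perp$ and of $\add T$-coresolutions in ${}^\perp T$, and the fact that $T$ is cotilting. A second argument there (Proposition 2.6) starts from a high cosyzygy, as ours does, and then resolves it by $\add T$ using tilting theory. Chen [C] applies the theorem of [AB] twice, and Wei [Wei] develops triangulated analogues of it. The most economical earlier route that we know is that of Iyama and Yang [IY1], [IY2] (see also [L]). They construct two torsion pairs in the ambient category by an induction with left and right approximations ([IY1], Proposition 3.2), and then realize the quotient as a subfactor. For the theorem above, this subfactor still has to be identified with a stable category of modules. One can also reduce to $T=A$ by a derived equivalence, as noted in [CZ], but this takes the theorem of Buchweitz and Happel as input.

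Our proof needs none of these constructions. Take a projective resolution $P$ and an injective resolution $I$ of a complex $X$. Brutal truncation gives a morphism
$$
I^{\ge n}\longrightarrow X\longrightarrow P^{\le -n}.
$$
For large $n$, its source is orthogonal to $T$ on one side and its target on the other, for degree reasons alone. Its cone is perfect, and so is a bounded complex over $\add T$. Cutting that complex in two factors the morphism through an object which inherits both orthogonality properties. This object is the required module. The same cut, applied to the denominator of a fraction, proves fullness. Finally, lifting the shift of the quotient gives enough projectives and injectives in ${}^\perp T\cap T^\perp$, so the resolutions which are an input in [CZ] become an output. The proof is in Section 2; see Theorem 2.4. It includes the case $T=A$.

\vskip10pt

The octahedron that we use is known in the theory of weight structures. Bondarko applies it to denominators ([Bon], proof of Proposition 8.1.1), and Wildeshaus uses it to factor a morphism through an object of weight zero ([Wil], Construction 2.1). Our two orthogonal classes do not form a weight structure in general, but the construction only needs the cone to be cut. The lifting properties in Lemma 2.1 are modelled on those of Quillen [Q]. Lemma 2.2 is not new in substance: compare [O], Proposition 1.21, [CZ], Lemma 2.1, and [IY1], Section 3. The check of exactness is the standard one. What we add is the proof of density from the displayed morphism, and the resulting arrangement in which approximation theory is not needed.

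In Section 3 we reprove the other theorem announced in the abstract of [CZ], on Happel's functor. See Theorem 3.1. That section is independent of Section 2.

\section{\bf Preliminaries}

\subsection{} Objects of $D^b(A)$ are complexes of modules with bounded cohomology, and $\Hom$ without a subscript is taken in $D^b(A)$. Subcategories are full and closed under isomorphisms, and triangles are distinguished. We write $X^{\ge n}$, $X^{<n}$, and so on, for the \emph{brutal} truncations of a complex $X$. They fit into a triangle
$$
X^{\ge n}\longrightarrow X\longrightarrow X^{<n}\longrightarrow X^{\ge n}[1].
$$
An exact sequence of modules $e\colon 0\to L\to M\to N\to 0$ gives a triangle whose third morphism $\partial_e\colon N\to L[1]$ is natural in $e$. Every element of $\Hom(N,L[1])=\Ext^1_A(N,L)$ is of the form $\partial_e$.

\subsection{} The algebra $A$ is \emph{Gorenstein} if $\id {}_AA$ and $\pd {}_ADA$ are finite. A module $T$ is \emph{self-orthogonal} if $T\in T^\perp$. It is a \emph{generalized tilting module} if, in addition, $\pd T<\infty$ and there is an exact sequence $0\to A\to T^0\to\cdots\to T^m\to0$ with all $T^i\in\add T$.

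Two standard facts give a meaning to the quotient $D^b(A)/K^b(\add T)$ for self-orthogonal $T$. The functor $K^b(\add T)\to D^b(A)$ is fully faithful ([Hap1], Lemma III.2.1), and idempotents split in $K^b(\add T)$ ([BS], Theorem 2.8). Hence the essential image $\cK$ of this functor is the smallest thick subcategory containing $T$. This applies also to the modules $A$ and $DA$.

If $A$ is Gorenstein and $T$ is generalized tilting, the finite resolutions in the definitions show that $T$, $A$ and $DA$ generate the same thick subcategory. Thus
\begin{equation}\label{same}
\cK=K^b(A\mbox{-proj})=K^b(A\mbox{-inj})\quad\mbox{in } D^b(A).
\end{equation}
In particular, $\id T<\infty$.

\subsection{} Let $Q\colon D^b(A)\to D^b(A)/\cK$ be the quotient functor. Call a morphism of $D^b(A)$ a \emph{$\cK$-isomorphism} if its cone lies in $\cK$. We use the basic properties of Verdier quotients ([N], Section 2.1). The $\cK$-isomorphisms are closed under composition and are inverted by $Q$. Every morphism of the quotient has the form $Q(a)Q(s)^{-1}$ with $s$ a $\cK$-isomorphism. One has $Q(f)=0$ if and only if $f$ factors through an object of $\cK$.

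\subsection{} An extension-closed category of modules is \emph{Frobenius} if it has enough relative projectives and enough relative injectives, and these coincide. Its stable category is triangulated as follows ([Hap1], I.2). For each object $L$, fix an exact sequence $e_L\colon 0\to L\to E_L\to\Sigma L\to0$ in the category, with $E_L$ relatively injective. The shift is $\Sigma$; it acts on a morphism $L\to L'$ by extending it to a morphism $e_L\to e_{L'}$. For each exact sequence $e\colon 0\to L\to M\to N\to0$ in the category, the identity of $L$ extends to a morphism $e\to e_L$, with last component $w\colon N\to\Sigma L$. Up to isomorphism, the triangles are the sequences $L\to M\to N\xrightarrow{w}\Sigma L$ obtained in this way.

\section{\bf The quotient $D^b(A)/K^b(\add T)$}

In 2.1 and 2.2, the algebra $A$ is arbitrary and $T$ is any self-orthogonal module.

\subsection{} Extend the two orthogonal classes to complexes:
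\begin{align*}
\cL&=\{X\in D^b(A)\mid \Hom(X,T[i])=0,\ \forall\, i>0\},\\
\cR&=\{X\in D^b(A)\mid \Hom(T,X[i])=0,\ \forall\, i>0\}.
\end{align*}
Both contain $\add T$ and are closed under extensions. Moreover, $\cL[-1]\subseteq\cL$ and $\cR[1]\subseteq\cR$. A bounded complex $K$ over $\add T$ is an iterated extension of the objects $K^i[-i]$, and likewise for its truncations. Hence
\begin{gather}
\Hom(K^{>0},\cR)=0,\qquad \Hom(\cL,K^{<0})=0,\label{van}\\
K^{\ge0}\in\cL,\qquad K^{\le0}\in\cR.\label{mem}
\end{gather}

\begin{lem}
Every $\cK$-isomorphism $s\colon U\to V$ is a composite of $\cK$-isomorphisms $U\xrightarrow{j}W\xrightarrow{p}V$ with the following properties.

$(i)$ Every morphism from $U$ to an object of $\cR$ factors through $j$. Every morphism from an object of $\cL$ to $V$ factors through $p$.

$(ii)$ If $U\in\cL$ and $V\in\cR$, then $W\in\cL\cap\cR$.
\end{lem}

\begin{pf}
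Choose a triangle $K\to U\xrightarrow{s}V\to K[1]$ with $K$ a bounded complex over $\add T$. The octahedral axiom for $K^{>0}\to K\to U$ gives $s=pj$ and triangles
$$
K^{>0}\longrightarrow U\xrightarrow{\ j\ }W\longrightarrow K^{>0}[1],
\qquad
K^{\le0}\longrightarrow W\xrightarrow{\ p\ }V\longrightarrow K^{\le0}[1].
$$
The complex $K^{>0}[1]$ lies in degrees $\ge0$, and $K^{\le0}[1]$ lies in degrees $<0$. So $(i)$ follows from \eqref{van}. For $(ii)$, use \eqref{mem}: the first triangle gives $W\in\cL$, and the second gives $W\in\cR$.
\end{pf}

\subsection{} Part $(i)$ lifts morphisms from the quotient.

\begin{lem}
For $M\in\cL$ and $N\in\cR$, the map
$$
Q\colon\Hom(M,N)\longrightarrow\Hom_{D^b(A)/\cK}(QM,QN)
$$
is surjective. Its kernel consists of the morphisms which factor through $\add T$.
\end{lem}

\begin{pf}
Consider a fraction $Q(a)Q(s)^{-1}$, with $s\colon U\to M$ and $a\colon U\to N$. Write $s=pj$ as in Lemma 2.1. By $(i)$, there are $b$ and $r$ with $a=bj$ and $pr=1_M$. Then
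$$
Q(a)Q(s)^{-1}=Q(b)Q(p)^{-1}=Q(br).
$$

Suppose that $Q(f)=0$. Then $f$ factors through a bounded complex $K$ over $\add T$. Since $\Hom(M,K^{<0})=0$, it factors through $K^{\ge0}$. Since $\Hom(K^{>0},N)=0$, every morphism $K^{\ge0}\to N$ factors through $K^0\in\add T$. Conversely, $Q$ annihilates $\add T$.
\end{pf}

\subsection{} Part $(ii)$ lifts objects.

\begin{lem}
Suppose that $A$ is Gorenstein and $T$ is generalized tilting. For every $X\in D^b(A)$ there is a module $W\in{}^\perp T\cap T^\perp$ with $QW\simeq QX$.
\end{lem}

\begin{pf}
Fix an integer $n\ge\max\{\pd T,\id T\}$. Choose quasi-isomorphisms $P\to X\to I$, with $P$ a bounded above complex of projectives and $I$ a bounded below complex of injectives. In $D^b(A)$, consider
$$
s\colon\quad I^{\ge n}\longrightarrow I\simeq X\simeq P\longrightarrow P^{\le-n}.
$$
The two arrows have cones $I^{<n}$ and $P^{>-n}[1]$. By \eqref{same} both arrows are $\cK$-isomorphisms, and hence so is $s$.

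For $i>0$, the object $T[i]$ has a bounded injective resolution in degrees $<n$, and $T[-i]$ has a bounded projective resolution in degrees $>-n$. Therefore $I^{\ge n}\in\cL$ and $P^{\le-n}\in\cR$. Lemma 2.1$(ii)$, applied to $s$, gives $W\in\cL\cap\cR$ with $QW\simeq QX$.

It remains to see that $W$ is isomorphic to a module. We have $A\in\cL\cap\cK$ and $DA\in\cR\cap\cK$. Let $i>0$. By Lemma 2.2, all morphisms $A\to W[i]$ and $W[-i]\to DA$ factor through $\add T$. They are therefore zero, since $W\in\cL\cap\cR$. Thus $H^i(W)=\Hom(A,W[i])=0$ and $DH^{-i}(W)=\Hom(W[-i],DA)=0$.
\end{pf}

\subsection{} We can now prove Theorem 2.5 of [CZ], together with the Frobenius property on which its statement depends.

\begin{thm}
Suppose that $A$ is Gorenstein and $T$ is a generalized tilting module. Then $\cC={}^\perp T\cap T^\perp$ is a Frobenius category whose projective-injective objects form $\add T$, and $Q$ induces a triangle-equivalence
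$$
\underline{\cC}\ \xrightarrow{\ \sim\ }\ D^b(A)/K^b(\add T)=\mathcal D_P(A)=\mathcal D_I(A).
$$
\end{thm}

\begin{pf}
The three quotients agree by \eqref{same}. The functor is fully faithful by Lemma 2.2 and dense by Lemma 2.3.

By its definition, $\cC$ is closed under extensions and direct summands, and the objects of $\add T$ are projective and injective in it. Suppose that $L,N\in\cC$ and $QN\simeq QL[1]$. Since $N\in\cL$ and $L[1]\in\cR$, Lemma 2.2 shows that this isomorphism is $Q(\partial_e)$ for an exact sequence
$$
e\colon\quad 0\longrightarrow L\longrightarrow E\longrightarrow N\longrightarrow0.
$$
Then $E\in\cC$ and $QE=0$. By Lemma 2.2, $1_E$ factors through $\add T$, so $E\in\add T$. By Lemma 2.3, either one of $L$ and $N$ may be prescribed arbitrarily in $\cC$. Hence $\cC$ has enough injectives and enough projectives. If $L$ is injective or $N$ is projective in $\cC$, then $e$ splits, and that object lies in $\add T$. This proves the first assertion.

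For exactness, use the notation of 1.4 and put $\eta_L=Q(\partial_{e_L})\colon Q\Sigma L\to QL[1]$. This is invertible because $QE_L=0$. The naturality of $\partial$ shows that $\eta$ is natural, and that $\eta_LQ(w)=Q(\partial_e)$ for every exact sequence $e\colon0\to L\to M\to N\to0$ in $\cC$. So $(Q,\eta)$ sends the triangle of $e$ in $\underline{\cC}$ to the image under $Q$ of its triangle in $D^b(A)$.
\end{pf}

If the triangles of $\underline{\cC}$ are written with $-w$, as in [CZ], one takes $-\eta$ in place of $\eta$. Splicing the sequences $0\to L\to E\to N\to0$ above gives every object of $\cC$ a resolution and a coresolution by $\add T$, with all kernels and cokernels in $\cC$. Thus the proof also shows that $\cC$ is the category of $T$-Cohen--Macaulay modules defined in [CZ].

\section{\bf The image of Happel's functor}

\subsection{} Give the trivial extension $\Lambda=A\oplus DA$ the grading with $A$ in degree $0$ and $DA$ in degree $1$. Let $\mathcal S$ be the stable category of the Frobenius category of finite-dimensional graded $\Lambda$-modules $M=\bigoplus_{n\in\mathbb Z}M_n$. For an $A$-module $X$, write $X\langle n\rangle$ for $X$ placed in degree $n$. Let $\mathcal N$ be the triangulated subcategory of $\mathcal S$ generated by all $X\langle0\rangle$, and $\mathcal M_P$ the one generated by those with $X$ projective.

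Happel's functor $D^b(A)\to\mathcal S$ is exact and fully faithful, and extends $X\mapsto X\langle0\rangle$ ([Hap1], Chapter II). For every $A$, it therefore gives equivalences $D^b(A)\simeq\mathcal N$ and $K^b(A\mbox{-proj})\simeq\mathcal M_P$. Theorem 3.1 of [CZ] determines these two subcategories.

\begin{thm}
If $A$ is Gorenstein, then
\begin{align*}
\mathcal N&=\{M\in\mathcal S\mid \pd{}_AM_n<\infty\ \mbox{ for all } n\ne0\},\\
\mathcal M_P&=\{M\in\mathcal S\mid \pd{}_AM_n<\infty\ \mbox{ for all } n\}.
\end{align*}
\end{thm}

The inclusions $\subseteq$ are proved as in [CZ]. For the converse we use the same projective-injective modules, but a comparison of generators replaces the double induction and its dual. Another proof of the first equality, from a general criterion for lying in the image, is in [HKR], Section 1.

\subsection{} {\bf Proof of Theorem 3.1.}\quad
For a projective $A$-module $P$, put $\nu P=DA\otimes_AP$. These are exactly the injective $A$-modules. The projective graded $\Lambda$-modules are the finite direct sums of the middle terms of the exact sequences
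\begin{equation}\label{nak}
0\longrightarrow(\nu P)\langle n+1\rangle\longrightarrow\Lambda\otimes_AP\langle n\rangle\longrightarrow P\langle n\rangle\longrightarrow0.
\end{equation}
Their components have finite projective dimension, so the conditions in the theorem are invariant under stable isomorphism. The conditions also pass from any two terms of a short exact sequence to the third. By 1.4, the right-hand sides are triangulated subcategories. They contain the respective generators, which gives both inclusions $\subseteq$.

Let $\mathcal P_n$ be the triangulated subcategory generated by the $X\langle n\rangle$ with $\pd X<\infty$, or equivalently with $\id X<\infty$. Finite projective resolutions show that $\mathcal P_n$ is generated by the objects $P\langle n\rangle$. Finite injective resolutions show that $\mathcal P_{n+1}$ is generated by the objects $(\nu P)\langle n+1\rangle$. By \eqref{nak}, these two families differ by a shift in $\mathcal S$. Hence $\mathcal P_n=\mathcal P_0=\mathcal M_P\subseteq\mathcal N$ for all $n$. Every graded module $M$ has the finite filtration by the submodules $\bigoplus_{i\ge n}M_i$, with factors $M_n\langle n\rangle$. Both inclusions $\supseteq$ follow. \hfill$\blacksquare$

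\end{document}
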